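\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\lt}{t$^{2}$}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\RV}{RV}
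\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\affdir}{affdir}

\title[Arc-wise analytic t-stratifications over henselian fields]{Arc-wise analytic t-stratifications over henselian fields, and Lipschitz stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that arc-wise analytic t-stratifications exist in every henselian valued field of equi-characteristic $0$ with analytic structure. P.~Cubides Kovacsics and I.~Halupczok had obtained this for algebraically closed fields. We also show that over an algebraically closed field, every t-stratification with constructible strata is already arc-wise analytic, and that over both algebraically closed and real closed fields, valuative Lipschitz stratifications are \lt-stratifications. It follows that for constructible partitions over an algebraically closed valued field, these four notions of stratification coincide.
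\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The regularity conditions imposed on a stratification of a real or complex set describe its behaviour at arbitrarily small scales. In a non-standard model, they become statements about a valuation. This point of view led to the \emph{t-stratifications} of Halupczok \cite{H}, which induce Whitney stratifications, and to the \emph{valuative Lipschitz stratifications} of Halupczok and Yin \cite{HY}, which correspond to Mostowski's Lipschitz stratifications \cite{M}. On each valuative ball, a t-stratification is trivial along a family of ``arcs''. Cubides Kovacsics and Halupczok \cite{CH} obtained two stronger notions by asking these arcs to satisfy a second order estimate, or to be analytic. They proved the implications
\begin{equation}\label{eq:diagram}
\begin{array}{ccccc}
\text{arc-wise analytic t-stratification}&\Longrightarrow&\text{\lt-stratification}&\Longrightarrow&\text{t-stratification}\\
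&&\Downarrow&&\\
&&\text{valuative Lipschitz}&&
\end{array}
\end{equation}
where the vertical one concerns strata defined without the valuation. Their main theorem \cite[Theorem~5.2.7]{CH} states that arc-wise analytic t-stratifications exist in \emph{algebraically closed} valued fields with analytic structure in the sense of Cluckers and Lipshitz \cite{CL}. This leaves out the non-standard models of $\mathbb R$, the fields $k(\!(t)\!)$ and the ultraproducts of the fields $\mathbb Q_p$.

In this paper we remove the assumption that the field is algebraically closed. We then show that for constructible strata over an algebraically closed field, all arrows in \eqref{eq:diagram} can be reversed, and that the vertical one can also be reversed over real closed fields. This answers Questions~7.3.2, 7.3.3 and 7.3.4 of \cite{CH}.

Two later works are related to these questions. Bradley-Williams and Halupczok \cite{BWH} extract canonical stratifications from the triviality condition underlying t-stratifications, without imposing higher regularity on the arcs. Nowak \cite{N} partitions definable sets into analytic manifolds over arbitrary equi-characteristic $0$ fields with analytic structure. His result concerns the strata individually, and not triviality along them.

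\subsection{Summary of the main results}

All valued fields are henselian, non-trivially valued and of equi-characteristic $0$. Over a field which need not be algebraically closed, we require the arcs to be given by power series whose coefficients satisfy Cauchy estimates (Definition~\ref{def:aa}). Over an algebraically closed field these estimates are automatic, and we recover the definition of \cite{CH}. We prove the following.

\begin{enumerate}
\item \emph{Arc-wise analytic t-stratifications exist in every field with analytic structure} (Theorem~\ref{thm:exist}). There is no condition on the value group or the residue field, and no parameters are added. In particular, \lt-stratifications exist in all these fields. In the pure valued field language, the skeleta can be taken Zariski closed (Corollary~\ref{cor:zar}).
\item \emph{Over an algebraically closed field, every t-stratification with constructible strata is arc-wise analytic} (Theorem~\ref{thm:auto}). Thus in the algebraic case, the refinement carried out in the existence proof of \cite{CH} is unnecessary.
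\item \emph{Every valuative Lipschitz stratification is a \lt-stratification} (Theorem~\ref{thm:lip}), both in the algebraically closed and in the power-bounded o-minimal setting. Together with (2), this shows that the constructible Lipschitz stratifications of $\mathbb C^n$ are exactly the constructible partitions which become t-stratifications in a non-standard model (Corollary~\ref{cor:all}).
\end{enumerate}

All three proofs use the same explicit trivialization. It is built one stratum at a time, by moving each point like the average of finitely many nearby points of lower strata. The use of averages is taken from the constructions of translaters in \cite[Proposition~3.19]{H} and \cite[Lemma~5.2.6]{CH}.

\subsection{Structure of the paper}

Section~\ref{sec:setting} lists the known results we use. In Section~\ref{sec:triv} we give the definitions and construct the trivialization. Result (1) is proved in Section~\ref{sec:exist}, by descent from the algebraic closure. Result (2) is deduced from Zariski's Main Theorem in Section~\ref{sec:auto}. Result (3) is proved in Section~\ref{sec:lip}, by following definable paths tangent to Lipschitz vector fields. Section~\ref{sec:final} discusses the hypotheses.

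\section{Setting}\label{sec:setting}

\subsection{Notation and terminology}

We keep the conventions of \cite{CH}. The valuation $v$ of $K$ is written multiplicatively, with valuation ring $\cO$, maximal ideal $\cM$ and residue field $\bar K$. The valuation of a vector or matrix is the maximum over its entries, and $v(x-Y)$ is the distance from $x$ to a set $Y$, with $v(x-\emptyset)=\infty$. For $x,y\in K^n$, we have $\rv(x)=\rv(y)$ if $v(x-y)<v(x)$ or $x=y=0$. A \emph{risometry} is a bijection $\varphi$ satisfying $\rv(\varphi(x)-\varphi(y))=\rv(x-y)$.

We set $\dir(x)=\res(Kx)\subseteq\bar K^n$, and $\affdir(C)$ is the span of all $\dir(x-y)$ with $x,y\in C$. An \emph{exhibition} of a subspace $\bar U\subseteq\bar K^n$ is a coordinate projection $\pi\colon K^n\to K^d$ inducing an isomorphism $\bar U\to\bar K^d$. Then $v(\pi x)=v(x)$ whenever $\dir(x)\subseteq\bar U$.

Balls are open or closed, and $K^n$ is an open ball of radius $\infty$. If the value group is discrete, the same set can be an open and a closed ball, with different radii; our conditions are then imposed for both. In a statement about a ball, $<^*$ means $<$ if the ball is closed and $\le$ if it is open. Since $\bar K$ has characteristic $0$, a ball contains the average of each of its non-empty finite subsets.

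We work in a $1$-h-minimal expansion \cite{CHR} of the valued field language $\Lval$, together with the sorts $\RV\eq$. ``Definable'' allows parameters. We use the consequences recalled in \cite[Section~2.3]{CH}: there is a good dimension theory, so that discrete definable sets are finite, and definable subsets of $\RV^m$ are uniformly coded in $\RV\eq$. We also need the following, which is obtained by applying the fixed point theorem \cite[Lemma~2.3.6]{CH} to the maps $p\mapsto z+p-\varphi(p)$.

\begin{fact}\label{fact:onto}
A definable map $\varphi$ from a ball to itself which satisfies $\rv(\varphi(x)-\varphi(y))=\rv(x-y)$ for all $x,y$ is surjective.
\end{fact}

\subsection{t-Stratifications}

Let $\cS=(S_i)_{0\le i\le n}$ be a definable partition of $K^n$, or of an open ball, with $\dim S_i\le i$. The sets $S_{\le i}$ are its \emph{skeleta}. For a ball $B$, let $d(B)$ be the least $i$ such that $B$ meets $S_i$.

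A definable risometry $\varphi\colon B\to B$ \emph{trivializes} a map $\chi$ along a subspace $U\subseteq K^n$ if $\chi$ is constant on each \emph{arc} $\varphi((p+U)\cap B)$. Sets and partitions are treated as maps. The partition $\cS$ is a \emph{t-stratification} if, for every $d$ and every ball $B\subseteq S_{\ge d}$, it can be trivialized on $B$ along a $d$-dimensional space. It \emph{reflects} a definable map $\chi$ to $\RV\eq$ if the same holds for $(\cS,\chi)$. We write $x\sim y$ if $\rv(x-S_i)=\rv(y-S_i)$ for all $i$. The classes of $\sim$ are the \emph{rainbow fibers}.

Every $A$-definable map $K^n\to\RV\eq$ is reflected by an $A$-definable t-stratification (\cite[Theorem~4.12]{H}, \cite[Theorem~5.5.3]{CHR}). The next statements are \cite[3.1.14, 3.2.10, 3.2.3 and 3.2.6]{CH}, in this order.

\begin{fact}\label{fact:t}
Let $\cS$ be a t-stratification of $K^n$.
\begin{enumerate}
\item Each point of $S_{\ge k}$ lies in a largest ball contained in $S_{\ge k}$, and this ball is open.
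\item We have $x\sim y$ if and only if some definable risometry of $K^n$ preserving every $S_i$ sends $x$ to $y$.
\item $\cS$ reflects $\chi$ if and only if $\chi$ is constant on rainbow fibers. In that case, every risometry trivializing $\cS$ on a ball also trivializes $\chi$.
\item If $\cS$ is trivialized on $B$ along a space $U$ of dimension $d(B)$, then $\bar U_B\coloneqq\res(U)$ equals $\affdir(C)$ for every rainbow fiber $C$ meeting $B\cap S_{d(B)}$.
\end{enumerate}
\end{fact}

In particular, $\bar U_B$ depends definably on $B$, and an exhibition $\pi$ of $\bar U_B$ is isometric on each $C$ as in (4). The set $B\cap S_{d(B)}$ is a finite union of arcs, which we call the \emph{sheets} of $B$. They are its intersections with rainbow fibers, and $\pi$ maps each of them isometrically onto $\pi(B)$. Note also that $B'\subseteq B$ implies $\bar U_B\subseteq\bar U_{B'}$, and that a set of dimension at most $k$ reflected by $\cS$ lies in $S_{\le k}$.

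\subsection{Fields with analytic structure}

By an analytic structure we mean a separated one in the sense of \cite{CL}. Every henselian field has one which is interdefinable with $\Lval$; see \cite[Section~4.4]{CL} and \cite[Section~5.1]{CH}. An analytic structure provides rings $A_{m,n}(K)$ of power series over $\cO$ which define functions on $\cO^m\times\cM^n$. A function on $\cO^d$, resp.\ $\cM^d$, is \emph{analytic} if it comes from $K\otimes A_{d,0}(K)$, resp.\ $K\otimes A_{0,d}(K)$. Analytic functions on other balls of finite radius are defined by translating and scaling. The following is contained in \cite[Sections~4.1 and 4.5]{CL}; see also \cite[Lemma~5.1.1]{CH}.

\begin{fact}\label{fact:an}
\begin{enumerate}
\item The rings $A_{m,n}(K)$ satisfy Weierstrass division and preparation, and are closed under composition. In particular, analytic functions stay analytic on sub-balls, and $A_{0,d}(K)$ is a henselian local ring with maximal ideal $\{f: f(0)\in\cM\}$.
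\item For an analytic function $f=\sum a_is^i$ on $\cO^d$ or $\cM^d$, the Gauss norm $\|f\|=\max_i v(a_i)$ exists. If $\|f\|\le1$, then $f$ lies in $A_{d,0}(K)$, resp.\ $A_{0,d}(K)$. Moreover, $v(f(s)-\sum_{|i|<m}a_is^i)\le\|f\|\,v(s)^m$.
\item On $\cO^d$, we have $\|f\|=\max_s v(f(s))$.
\end{enumerate}
\end{fact}

Part (3) only uses that $\bar K$ is infinite. Applying it to closed sub-balls of $\cM^d$ gives two consequences for an analytic function $f$ on $\cM^d$. Firstly, $f$ determines its power series. Secondly, if $K$ is algebraically closed and $v(f(s))\le\gamma$ for all $s$, then $\|f\|\le\gamma$.

The analytic language contains the field inverse and symbols for the analytic functions. It is $1$-h-minimal \cite[Theorem~6.2.1]{CHR} and eliminates valued field quantifiers \cite[Theorem~6.3.7]{CL}. The analytic structure extends uniquely to the algebraic closure of $K$, where one has quantifier elimination \cite[Theorems~4.5.11 and 4.5.15]{CL}.

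\section{Trivializing t-stratifications}\label{sec:triv}

\subsection{Regularity along arcs}

Fix a ball $B\subseteq K^n$ of radius $\lambda$, a $d$-dimensional subspace $U$ and an exhibition $\pi$ of $\res(U)$. Let $\sigma\colon K^d\to U$ be the inverse of $\pi|_U$, and let $\varphi\colon B\to B$ be a definable risometry with $\pi\circ\varphi=\pi$. For $p\in B$ and $e$ in the ball $\pi(B)-\pi(p)$, set
\[
g_p(e)\coloneqq\varphi(p+\sigma e)-\varphi(p)-\sigma e .
\]

\begin{defn}\label{def:aa}
Suppose that $K$ has an analytic structure. We call $\varphi$ \emph{arc-wise analytic along $U$} if each $g_p$ is analytic, say $g_p(e)=\sum_{i\ne0}a_i(p)e^i$, and
\begin{equation}\label{eq:cauchy}
v(a_i(p))\,\lambda^{|i|}<^*\lambda,\qquad v(a_i(p)-a_i(q))\,\lambda^{|i|}<^*v(p-q)
\end{equation}
for all $i$ and all distinct $p,q\in B$. If $B=K^n$, we ask instead that $g_p$ be linear and independent of $p$.

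A t-stratification is \emph{arc-wise analytic} if on every ball $B\subseteq S_{\ge d}$, it is trivialized along some $d$-dimensional $U$ by a risometry which is arc-wise analytic along $U$.
\end{defn}

\begin{lem}\label{lem:acf}
If $K$ is algebraically closed, then $\varphi$ is arc-wise analytic as soon as all $g_p$ are analytic (on every ball of finite radius, if $B=K^n$). Hence in this case, Definition~\ref{def:aa} agrees with \cite[Definition~5.2.1]{CH}.
\end{lem}

\begin{proof}
Since $\varphi$ is a risometry, we have $v(g_p(e))<v(e)$ for $e\ne0$, and $v(g_p(e)-g_q(e))<v(p-q)$. Now \eqref{eq:cauchy} follows from Fact~\ref{fact:an}~(3) and the remarks after it. If $B=K^n$, let $\lambda$ tend to $\infty$ in \eqref{eq:cauchy}. By \cite[Lemmas~3.1.5 and 5.2.2]{CH}, the definition in \cite{CH} amounts to the existence of trivializations with $\pi\circ\varphi=\pi$ and analytic $g_p$.
\end{proof}

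Recall from \cite[Section~4.1]{CH} that $\varphi$ is \emph{2-Taylor along $U$} if its arcs are definable (strict) $C^1$-manifolds and the following holds. For $x_0\in B$ and $x_1\neq x_2$ on a common arc, some vector $w$ tangent at $x_0$ to the arc through $x_0$ satisfies
\begin{equation}\label{eq:t2}
v(x_1-x_2-w)<^*v(x_1-x_2)\max\{v(x_0-x_1),v(x_0-x_2)\}/\lambda .
\end{equation}
A \emph{\lt-stratification} is a t-stratification whose trivializations can be chosen 2-Taylor.

\begin{lem}\label{lem:t2}
Suppose that there are linear maps $D(p)\colon K^d\to K^n$ such that, for $e\neq0$ and $p\ne q$,
\begin{equation}\label{eq:D}
v\big(\varphi(p+\sigma e)-\varphi(p)-D(p)e\big)<^*v(e)^2/\lambda,\qquad v(D(p)-D(q))<^*v(p-q)/\lambda .
\end{equation}
Then $\varphi$ is 2-Taylor along $U$. In particular, arc-wise analytic t-stratifications are \lt-stratifications.
\end{lem}

\begin{proof}
Write $x_i=\varphi(p_i)$ and $p_1-p_2=\sigma e$. Then $v(e)=v(x_1-x_2)$, and both $v(e)$ and $v(p_0-p_2)$ are bounded by the maximum in \eqref{eq:t2}. So $w=D(p_0)e$ satisfies \eqref{eq:t2}, by \eqref{eq:D} with $p=p_2$ and $q=p_0$. Taking all three points on one arc, we see that this arc is the graph of a strictly $C^1$ function, and that its tangent space at $x_0$ is the image of $D(p_0)$. For the last claim, let $D(p)$ be $\sigma$ plus the linear part of $g_p$, and use \eqref{eq:cauchy} and Fact~\ref{fact:an}~(2).
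\end{proof}

In the same way, \eqref{eq:cauchy} gives Taylor approximation along the arcs to every order $m$, with error $<^*v(e)^m/\lambda^{m-1}$.

\begin{rem}\label{rem:open}
Suppose that $B$ is open and that $\varphi$ fixes a point of a ball $B'\subseteq B$. Then $\varphi$ restricts to a risometry of $B'$. Analyticity of the $g_p$ and Condition~\eqref{eq:D} both pass to $B'$, and also to the subspaces $\sigma(K^{d'}\times\{0\})$ for $d'\le d$. To obtain trivializations with these properties, it will therefore suffice to treat open balls $B$ and $d=d(B)$, provided that a fixed point of $\varphi$ can be prescribed.
\end{rem}

\subsection{An explicit trivialization}\label{sec:explicit}

Let $\cS$ be a t-stratification of $K^n$.

\begin{nota}\label{nota}
Fix an open ball $B$ of radius $\lambda$ and set $d=d(B)$. Fix an exhibition $\pi$ and a lift $U$ of $\bar U_B$, let $\sigma$ be as above, fix $u_0\in\pi(B)$ and set $F=B\cap\pi^{-1}(u_0)$. For a ball $B'\subseteq B$, let $\pi_{B'}$ be the first exhibition of $\bar U_{B'}$, in some fixed order, whose coordinates include those of $\pi$. It exists because $\bar U_B\subseteq\bar U_{B'}$. For $z\in B\cap S_k$, set
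\[
r(z)\coloneqq\min\{\lambda,v(z-S_{<k})\},\qquad B_z\coloneqq B(z,<r(z)),\qquad \pi_z\coloneqq\pi_{B_z}.
\]
If $k=d$, then $B_z=B$. If $k>d$ and $x\in F\cap S_k$, then the closed ball $B'=B(x,\le r(x))$ lies in $B$ and $d(B')<k$. We let $N(x)$ be the set of those $a\in B'\cap S_{d(B')}$ with $\pi_{B'}(a)=\pi_{B'}(x)$.
\end{nota}

The set $N(x)$ has one point on each sheet of $B'$. It is thus a non-empty finite subset of $F\cap S_{<k}$, and all its points are at distance $r(x)$ from $x$. Following the sheets, we obtain:
\begin{equation}\label{eq:N}
\text{if $y\in F\cap S_k\cap B_x$, some bijection $N(x)\to N(y)$ moves points by at most $v(x-y)$.}
\end{equation}

For $u\in\pi(B)$ and $x\in F\cap S_k$, we define $h(u,x)$ and $\Phi(u,x)$ by induction on $k$. Set
\[
h(u,x)\coloneqq
\begin{cases}
x+\sigma(u-u_0)&\text{if }k=d,\\[2pt]
x+\dfrac1{\#N(x)}\displaystyle\sum_{a\in N(x)}\big(\Phi(u,a)-a\big)&\text{if }k>d,
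\end{cases}
\]
and let $\Phi(u,x)$ be the point satisfying
\begin{equation}\label{eq:Phi}
\Phi(u,x)\sim x,\qquad \pi_x\Phi(u,x)=\pi_xh(u,x),\qquad v\big(\Phi(u,x)-h(u,x)\big)<r(x).
\end{equation}

\begin{prop}\label{prop:explicit}
There is a unique point satisfying \eqref{eq:Phi}. The formula
\[
\varphi(x+\sigma(u-u_0))\coloneqq\Phi(u,x)
\]
defines a risometry of $B$ which fixes $F$ pointwise, satisfies $\pi\circ\varphi=\pi$ and trivializes $\cS$ along $U$.
\end{prop}

Note that $\Phi$ does not depend on $U$. It is definable over $u_0$ and any parameters defining $\cS$ and $B$.

\begin{proof}
Set $\delta(u,x)=\Phi(u,x)-x-\sigma(u-u_0)$, and define $\delta_h$ in the same way using $h$. So $\delta_h(u,x)$ is $0$ if $k=d$, and otherwise it is the average of the $\delta(u,a)$ for $a\in N(x)$. We prove by induction on $k$ that $\Phi$ is well-defined on $F\cap S_{\le k}$ and that there, for $x\ne y$ and $u\ne u'$,
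\begin{align}
v(\delta(u,x)-\delta(u,y))&<v(x-y),\label{eq:i}\\
v(\delta(u,x)-\delta(u',x))&<v(u-u').\label{eq:ii}
\end{align}

Let $x\in F\cap S_k$ and $r=r(x)$. Uniqueness holds because $\pi_x$ is isometric on the rainbow fiber of $x$. If $k=d$, the required point lies on the sheet of $B$ through $x$. If $k>d$, pick $a\in N(x)$ and, by Fact~\ref{fact:t}~(2), a risometry $\psi$ preserving $\cS$ with $\psi(a)=\Phi(u,a)$. Both $\psi(x)$ and $h(u,x)$ are at distance $<r$ from $x+\Phi(u,a)-a$, the latter by \eqref{eq:i} for $N(x)$. Hence $h(u,x)\in B_{\psi(x)}$, and the required point lies on the sheet of this ball through $\psi(x)$. We also obtain
\begin{equation}\label{eq:near}
v(\delta(u,x)-\delta(u,a))<r\quad\text{for }a\in N(x).
\end{equation}

To prove \eqref{eq:i}, let $y\in F\cap S_{\le k}$. Suppose first that $v(x-y)\ge r$, so that $k>d$. If $y\in S_k$, then also $v(x-y)\ge r(y)$. By \eqref{eq:near}, we may replace $x$ by a point of $N(x)$, and $y$ by a point of $N(y)$ if $y\in S_k$, and we conclude by induction. Now suppose that $v(x-y)<r$. Then $y\in S_k$ and $\pi_y=\pi_x$. By \eqref{eq:N} and induction, $v(\delta_h(u,x)-\delta_h(u,y))<v(x-y)$. Choose $\psi$ as before, this time with $\psi(x)=\Phi(u,x)$. Then
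\[
\pi_x\big(\psi(y)-\Phi(u,y)\big)=\pi_x\big(\psi(y)-\psi(x)-(y-x)\big)+\pi_x\big(\delta_h(u,x)-\delta_h(u,y)\big)
\]
has valuation $<v(x-y)$. Since $\psi(y)\sim y\sim\Phi(u,y)$, so does $\psi(y)-\Phi(u,y)$. Thus $\rv(\Phi(u,x)-\Phi(u,y))=\rv(\psi(x)-\psi(y))=\rv(x-y)$, which is \eqref{eq:i}.

For \eqref{eq:ii}, the vectors $\Phi(u,x)-\Phi(u',x)$ and $\sigma(u-u')$ both have direction in $\bar U_{B_x}$. Their images under $\pi_x$ have the same leading term, because $\delta_h$ satisfies \eqref{eq:ii} by induction. By \cite[Lemma~2.2.11]{CH}, the vectors themselves have the same leading term, as required.

Finally, $\Phi(u_0,x)=x$ and $\pi\Phi(u,x)=u$ by induction. Since $v(x-y+\sigma(u-u'))=\max\{v(x-y),v(u-u')\}$ for $x,y\in F$, \eqref{eq:i} and \eqref{eq:ii} show that $\varphi$ preserves leading terms of differences. It is surjective by Fact~\ref{fact:onto}, and it trivializes $\cS$ because $\Phi(u,x)\sim x$.
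\end{proof}

If $B=K^n$, then $\Phi$ restricts, on every sufficiently large open ball, to the map constructed for that ball. Combining this with Lemma~\ref{lem:acf} and Remark~\ref{rem:open}, we get the following criterion.

\begin{cor}\label{cor:crit}
Let $K$ be algebraically closed with analytic structure. If all the maps $\Phi(\cdot,x)$ associated to open balls of finite radius are analytic, then $\cS$ is arc-wise analytic.\qed
\end{cor}

\subsection{Enlarging a stratum}

The following way of combining two stratifications is taken from \cite{H}. We need that it preserves arc-wise analyticity.

\begin{lem}\label{lem:mix}
Let $\cS$ be a t-stratification of $K^n$, let $X\supseteq S_k$ be definable of dimension at most $k$, and let $\chi\colon K^n\to\RV\eq$ be definable and constant outside of $X$. Let $\cP=(P_i)_i$ be a t-stratification reflecting $(\cS,X,\chi)$, and define $\cS'$ by
\[
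S'_{\le i}\coloneqq P_{\le i}\ \text{ for }i<k,\qquad S'_{\le i}\coloneqq S_{\le i}\cup X\cup P_{<k}\ \text{ for }i\ge k.
\]
Then $\cS'$ is a t-stratification reflecting $\chi$ and every map reflected by $\cS$. We have $S_{\le i}\subseteq S'_{\le i}$ for all $i$, $S'_i\subseteq S_i$ for $i>k$, and $S'_k\subseteq X\subseteq S'_{\le k}$. If $\cS$ and $\cP$ are arc-wise analytic, then so is $\cS'$.
\end{lem}

\begin{proof}
The inclusions follow from $S_{\le i}\subseteq P_{\le i}$. Let $B\subseteq S'_{\ge j}$ be a ball. If $j\le k$, then $B\subseteq P_{\ge j}$. By Fact~\ref{fact:t}~(3), a risometry trivializing $\cP$ on $B$ trivializes $(\cS,X,\chi)$, and hence also $\cS'$ and every map reflected by $\cS$. If $j>k$, then $B$ misses $X\cup P_{<k}$. So $\cS'$ agrees with $\cS$ on $B$ and $\chi$ is constant there, and we use a risometry trivializing $\cS$.
\end{proof}

\section{Existence over henselian fields}\label{sec:exist}

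In this section, $K$ has an analytic structure and $L$ is its algebraic closure. For a ball $B\subseteq K^n$, we write $B_L$ for the ball in $L^n$ with the same center, radius and type. The Galois group of $L/K$ acts by isometries and preserves the analytic structure.

A t-stratification of $L^n$ need not restrict well to $K^n$, because $B_L$ can meet a low-dimensional stratum which $B$ misses. We will construct one for which this does not happen and which satisfies the criterion of Corollary~\ref{cor:crit}.

\subsection{Leading terms which detect analyticity}

We use the henselian functions $H_m(a_0,\dots,a_m,\zeta)$ of \cite{CL}, where $a_i\in L$ and $\zeta\in\RV$. Let $\rv(c)=\zeta$, and let $b$ be one of the $a_ic^i$ of maximal valuation. If $b\ne0$ and the reduction of $b^{-1}\sum a_ic^i(1+z)^i$ has a simple zero at $z=0$, then the value of $H_m$ is the unique root of $\sum a_iy^i$ with leading term $\zeta$. Otherwise it is $0$. By an \emph{extended term} we mean a field-valued term in the analytic language together with the $H_m$, in which the last argument of each $H_m$ is an $\RV$-variable. By \cite[Theorem~6.3.8]{CL}, every field element definable over a set $E$ is the value of an extended term at field elements from $E$ and suitable elements of $\RV$.

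The next lemma controls a term through the leading terms of its subterms. A similar device is used for parametrizations in \cite{CFL}.

\begin{lem}\label{lem:term}
Let $t(u,\zeta)$ be an extended term with parameters from $L$, fix $\zeta$, and let $g\colon\cM_L^d\to L^k$ be analytic. Suppose that $\rv(t'(g(s),\zeta))$ is independent of $s$ for every field-valued subterm $t'$ of $t$. Then $s\mapsto t(g(s),\zeta)$ is analytic.
\end{lem}

\begin{proof}
We use induction on $t$. Let $R=A_{0,d}(L)$, with maximal ideal $\mathfrak m$. Each argument of the outermost symbol of $t$ gives an analytic function of $s$ with constant leading term. By Fact~\ref{fact:an}, such a function has the form $a(1+f)$ with $a\in L$ and $f\in\mathfrak m$. This settles the ring operations and the inverse.

For an analytic function symbol, the arguments lie in its domain either for all $s$ or for none. In the first case we use closure under composition, and in the second case the term is $0$.

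For $H_m$, the condition of having a simple zero only depends on leading terms, so it holds for all $s$ or for none. If it holds, choose $b$ as above for $s=0$. The polynomial $b^{-1}\sum a_i(s)c^i(1+z)^i$ lies in $R[z]$. Since $R$ is henselian, it has a root $\theta\in\mathfrak m$, and the term equals $c(1+\theta(s))$.
\end{proof}

For $X\subseteq L^n$ and a coordinate projection $\pi$, let $X^\pi$ be the set of those $z\in X$ which are isolated in $X\cap\pi^{-1}(\pi z)$.

\begin{lem}\label{lem:chi}
Let $X\subseteq L^n$ be $A$-definable, where $A\subseteq K$. There is an $A$-definable map $\chi_X\colon L^n\to\RV\eq$, constant outside of $X$, with the following property. If $\pi$ is a coordinate projection and $\gamma\colon\cM_L^d\to X^\pi$ is a map such that $\pi\circ\gamma$ is analytic and $\chi_X\circ\gamma$ is constant, then $\gamma$ is analytic.
\end{lem}

\begin{proof}
The fibers of $\pi$ on $X^\pi$ are finite, and finite sets can be definably parametrized by $\RV$ \cite[Lemma~2.5.3]{CHR}. So in any elementary extension, each $z\in X^\pi$ is definable over $A$, $\pi z$ and $\RV$. By compactness, there are finitely many tuples $t_j$ of extended terms over $A$ such that each $z\in X^\pi$ equals $t_j(\pi z,\zeta)$ for some $j$ and $\zeta$.

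For $z\in X$, let $\chi_X(z)$ be a code for the set of all $(\pi,j,\zeta,\omega)$ such that $z=t_j(\pi z,\zeta)$ and $\omega$ lists the leading terms of all field-valued subterms of $t_j$ at $(\pi z,\zeta)$. If $\chi_X\circ\gamma$ is constant, then a single triple $(j,\zeta,\omega)$ works for $\pi$ and all points $\gamma(s)$, and Lemma~\ref{lem:term} applies.
\end{proof}

\subsection{Making strata visible over the ground field}

\begin{lem}\label{lem:avg}
Let $\cS$ be an $A$-definable t-stratification of $L^n$, where $A\subseteq K$, and fix $k$. There is an $A$-definable set $X\supseteq S_k$ of dimension at most $k$ such that for every ball $B\subseteq K^n$, if $B_L$ meets $X$ but not $S_{<k}$, then $B$ meets $X$.
\end{lem}

\begin{proof}
Consider a ball $B'\subseteq L^n$ with $d(B')=k$, an exhibition $\pi$ of $\bar U_{B'}$ and $u\in\pi(B')$. Let $b(B',\pi,u)\in B'$ be the average of the finite set $S_k\cap B'\cap\pi^{-1}(u)$, and let $X$ consist of all these points. Taking $B'$ small shows that $S_k\subseteq X$. For fixed $\pi$ and $u$, we only get averages of subsets of the finite set $S_k^\pi\cap\pi^{-1}(u)$, so $\dim X\le k$.

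Suppose that $B_L$ misses $S_{<k}$ and contains some $b(B',\pi,u)$. Then $B'$ and $B_L$ are nested. If $B'\subseteq B_L$, then $d(B_L)=k$, and we replace $B'$ by $B_L$, choosing new $\pi$ and $u$. So we may assume that $B_L\subseteq B'$. Then $B'$ contains a point of $K^n$, and hence is Galois invariant. For $u'\in\pi(B)$, the point $b(B',\pi,u')$ is therefore fixed by the Galois group, so it lies in $K^n$. Following the sheets of $B'$, we see that it is within $v(u-u')$ of $b(B',\pi,u)$. Since $u,u'\in\pi(B_L)$, it lies in $B_L\cap K^n=B$.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thm:exist}
Let $K$ be a henselian valued field of equi-characteristic $0$ with analytic structure. Let $\mathbf B\subseteq K^n$ be an open ball and let $\chi\colon\mathbf B\to\RV\eq$ be $A$-definable, where $A\subseteq K\cup\RV\eq$. Then $\chi$ is reflected by an $A$-definable arc-wise analytic t-stratification of $\mathbf B$, which is in particular a \lt-stratification. It can be chosen to be the restriction of an arc-wise analytic t-stratification of $L^n$.
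\end{thm}

\begin{proof}
Extending $\chi$ by a constant, we may assume that $\mathbf B=K^n$. By elimination of valued field quantifiers, $\chi$ factors over a map $\tau=(\rv t_1,\dots,\rv t_m)$, where the $t_i$ are terms with parameters from $A\cap K$. So we may assume that $A\subseteq K$ and $\chi=\tau$. The same terms define $\tau$ on $L^n$.

\medskip
\emph{Step 1: A stratification of $L^n$.} Start with an $A$-definable t-stratification of $L^n$ reflecting $\tau$. For $k=n,\dots,0$ in turn, let $X_k$ be the set which Lemma~\ref{lem:avg} associates to the current stratification, and apply Lemma~\ref{lem:mix} to $X_k$ and $\chi_{X_k}$, using an $A$-definable $\cP$. The final t-stratification $\cS$ reflects $\tau$ and all $\chi_{X_k}$, and satisfies
\[
S_k\subseteq X_k\subseteq S_{\le k}\quad\text{for all }k.
\]
Let $B\subseteq K^n$ be a ball and $k=d(B_L)$. Then $B_L$ meets $X_k$. It misses $S_{<k}$, and hence also the corresponding skeleton of each earlier stratification. By Lemma~\ref{lem:avg}, $B$ meets $X_k$. Thus
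\begin{equation}\label{eq:visible}
B\cap S_{d(B_L)}\neq\emptyset\quad\text{for every ball }B\subseteq K^n.
\end{equation}

\medskip
\emph{Step 2: $\cS$ is arc-wise analytic.} Consider the construction of Section~\ref{sec:explicit} for an open ball in $L^n$ of finite radius, and let $x\in F\cap S_k$. By induction on $k$, the map $h(\cdot,x)$ is analytic, and hence so is $\pi_x\Phi(\cdot,x)$. The points $\Phi(u,x)$ lie in a single rainbow fiber, so $\chi_{X_k}$ is constant on them. Each of them is isolated in its $\pi_x$-fiber of $S_{\le k}$, so it lies in $X_k^{\pi_x}$. By Lemma~\ref{lem:chi}, $\Phi(\cdot,x)$ is analytic. Now apply Corollary~\ref{cor:crit}.

\medskip
\emph{Step 3: Descent of the trivializations.} By quantifier elimination in $L$, the sets $S_k\cap K^n$ are $A$-definable in $K$. They have dimension at most $k$, because $S_k$ is the union of the sets $S_k^\pi$ for $\pi\colon L^n\to L^k$.

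Let $B\subseteq K^n$ be a ball and $d=d(B_L)$. By \eqref{eq:visible}, there is some $x\in B\cap S_d$, so we have to trivialize along a $d$-dimensional space. Apply Section~\ref{sec:explicit} to the largest ball of $L^n$ around $x$ contained in $S_{\ge d}$, with $u_0=\pi(x)$. The map $\Phi$ is $K$-definable, so it commutes with the Galois group and sends $K$-points to $K$-points. By \eqref{eq:ii}, the directions of the vectors $\Phi(u,x)-x\in K^n$, for $u\in\pi(B)$, span $\res(U)$. So we can choose the lift $U$ to be defined over $K$. Then $\varphi$ is $K$-definable and fixes $x$. It therefore restricts to a risometry of $B_L$ and further to a risometry of $B$. The latter is definable in $K$, by quantifier elimination in $L$, and it trivializes $\cS$ and $\tau$.

\medskip
\emph{Step 4: Descent of the power series.} By Step~2 and Lemma~\ref{lem:acf}, $\varphi$ is arc-wise analytic on $B_L$. If $B=K^n$, we are done. Otherwise \eqref{eq:cauchy} holds, and it remains to see that for $p\in B$, the function $g_p$ is analytic over $K$.

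After scaling, a coordinate $f$ of $g_p$ is a scalar multiple of a series obtained from a series over $K$ by substituting elements of $\cO_L$ and $\cM_L$ for some additional variables. Since $K$ is henselian, the minimal polynomials of these elements over $K$ are regular in the corresponding variables. Weierstrass division by these polynomials gives $f=\sum_jc_jf_j$, where the $f_j$ are analytic over $K$ and $c_0=1,c_1,\dots\in L$ are linearly independent over $K$. Since $f$ sends $K$-points to $K$, each $f_j$ with $j>0$ vanishes on all $K$-points, and hence is zero. Thus $f=f_0$.
\end{proof}

The argument of \cite[Proposition~6.2]{H} now yields algebraic skeleta. This applies, for example, to semi-algebraic sets in a non-standard model of $\mathbb R$, with $A=\mathbb R$.

\begin{cor}\label{cor:zar}
Let $K$ be any henselian field of equi-characteristic $0$, in the language $\Lval$, and let $A\subseteq K$. Every $A$-definable map $K^n\to\RV\eq$ is reflected by an arc-wise analytic t-stratification whose skeleta are zero sets of polynomials over $\mathbb Q(A)$.
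\end{cor}

\begin{proof}
An $A$-definable set is contained in such a zero set of the same dimension \cite{vdD}. Start with a stratification from Theorem~\ref{thm:exist}. For $k=n,\dots,0$, apply Lemma~\ref{lem:mix} to such a zero set $X_k\supseteq S_{\le k}$, where $\cP$ is again given by Theorem~\ref{thm:exist}. In the end, the $k$-th skeleton is $X_0\cup\dots\cup X_k$.
\end{proof}

\section{Constructible t-stratifications}\label{sec:auto}

In this section, $K$ is algebraically closed and has an analytic structure, possibly the one given by $\Lval$. \emph{Constructible} means definable in the ring language with parameters from $K$.

\subsection{Nash functions}

Let $\cN_d$ be the henselization of $\cO[s_1,\dots,s_d]$ at the ideal generated by $\cM$ and $s_1,\dots,s_d$. It is a normal local domain \cite[Tag~06DI]{St}, algebraic over $\cO[s]$. For every algebraically closed valued field $K'$ extending $K$, a point of $\cM_{K'}^d$ determines a unique local $\cO$-homomorphism $\cN_d\to\cO_{K'}$. In this way, each element of $K\otimes\cN_d$ gives a function on $\cM^d$, which we call a \emph{Nash function}. Such a function is obtained from a root provided by Hensel's lemma, so it is $\Lval$-definable, by the same formula in every $K'$. It is analytic, because $A_{0,d}(K)$ is a henselian local $\cO[s]$-algebra.

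\begin{lem}\label{lem:zmt}
Let $Y\subseteq K^n$ be constructible, $V\subseteq K^n$ a subspace, $h\colon\cM^d\to K^n$ a Nash map and $c\in K^\times$. Suppose that the sets
\[
Y_s\coloneqq\{y\in Y: y-h(s)\in V,\ v(y-h(s))<v(c)\},\qquad s\in\cM^d,
\]
all have the same finite cardinality $m\ge1$, and that their average $b(s)$ is continuous in $s$. Then $b$ is a Nash map.
\end{lem}

\begin{proof}
Let $E$ be the fraction field of $\cN_d$, let $\Omega$ be its algebraic closure, and let $R$ be the integral closure of $\cN_d$ in $\Omega$. Since $\cN_d$ is henselian, $R$ is local; let $\mathfrak m$ be its maximal ideal. Regard $h$ as an element of $E^n$, and set
\[
\Sigma\coloneqq\{y\in V(\Omega):h+cy\in Y(\Omega)\}.
\]
This set is defined without any valuation, and it is invariant under $\operatorname{Aut}(\Omega/E)$.

Call a valuation ring $W$ of $\Omega$ \emph{admissible} if it dominates $\cN_d$, or equivalently $R$. In that case, $(\Omega,W)$ is an elementary extension of $(K,\cO)$ in $\Lval$. The tuple of variables $s$ lies in $\cM_W^d$, and the value of the map $h$ at this point is the element $h$. By our hypothesis, $\Sigma_W\coloneqq\Sigma\cap\cM_W^n$ thus has exactly $m$ elements.

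We claim that $\Sigma_W=\Sigma\cap\mathfrak m^n$ for every admissible $W$. The inclusion $\supseteq$ is clear. Let $y\in\Sigma_W$ and $R'=R[y_1,\dots,y_n]\subseteq W$. The ideal $\mathfrak q=(\mathfrak m,y_1,\dots,y_n)$ of $R'$ is proper, and hence maximal. Suppose that some prime $\mathfrak p\subsetneq\mathfrak q$ contains $\mathfrak m$. Choose a valuation ring $W_1$ of $\Omega$ dominating $R'_{\mathfrak p}$. Composing it with a valuation of its residue field dominating $(R'/\mathfrak p)_{\mathfrak q}$, we get a valuation ring $W_2\subseteq W_1$ dominating $R'_{\mathfrak q}$. Both are admissible, and $\cM_{W_1}\subseteq\cM_{W_2}$, so $\Sigma_{W_1}\subseteq\Sigma_{W_2}$. We have $y\in\Sigma_{W_2}$, whereas $y\notin\Sigma_{W_1}$ because some $y_i$ is not in $\mathfrak p$. This is impossible, since both sets have $m$ elements.

So $\mathfrak q$ is isolated in its fiber, that is, $R\to R'$ is quasi-finite at $\mathfrak q$. As $R$ is integrally closed in $R'$, Zariski's Main Theorem \cite[Tag~00Q9]{St} gives $f\in R\setminus\mathfrak q$ with $R_f=R'_f$. Such an $f$ is a unit of $R$. Hence $R'=R$ and $y\in\mathfrak m^n$, which proves the claim.

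The average $\beta$ of $\Sigma\cap\mathfrak m^n$ is invariant under $\operatorname{Aut}(\Omega/E)$, so its coordinates lie in $R\cap E=\cN_d$. By the claim, $b$ and the Nash map $h+c\beta$ agree at the point $s$ of $(\Omega,W)$, for every admissible $W$. Now let $K'$ be an elementary extension of $K$, and let $s'\in\cM_{K'}^d$ be algebraically independent over $K$. Evaluation at $s'$ is injective on $\cN_d$, so it extends to an embedding $\Omega\to K'$, and the preimage of $\cO_{K'}$ is admissible. By model completeness, the two maps agree at $s'$. By compactness, they agree outside of a proper Zariski closed set, and by continuity they agree everywhere.
\end{proof}

\subsection{Automatic analyticity}

\begin{thm}\label{thm:auto}
Let $K$ be algebraically closed. Every t-stratification of $K^n$ with constructible strata is arc-wise analytic.
\end{thm}

\begin{proof}
Consider the construction of Section~\ref{sec:explicit} for an open ball $B$ of finite radius. Identify $\pi(B)$ with $\cM^d$ by translating and scaling, with $u_0$ corresponding to $0$. By Corollary~\ref{cor:crit}, it suffices to show that $\gamma\coloneqq\Phi(\cdot,x)$ is Nash for each $x\in F\cap S_k$. By induction on $k$, the map $h(\cdot,x)$ is Nash. Let $r=r(x)$ and
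\[
Z_s\coloneqq\{y\in S_k:\pi_xy=\pi_x\gamma(s),\ v(y-\gamma(s))<r\}.
\]
Since $\gamma(s)\sim x$, this set consists of one point from each sheet of $B(\gamma(s),<r)$.

Let $\psi$ be a definable risometry preserving $\cS$ with $\psi(x)=\gamma(s)$. It preserves every rainbow fiber and maps $B_x$ onto $B(\gamma(s),<r)$. So there is a unique bijection $Z_0\to Z_s$, $y\mapsto y(s)$, with $y(s)\sim y$. The map $s\mapsto y(s)$ is continuous, since $\pi_x$ is isometric on the rainbow fiber of $y$. For the same reason, and since $\pi_x(x-y)=0$, we have for $y\ne x$
\[
v(y(s)-\psi(y))=v\big(\pi_x(\psi(x)-\psi(y))\big)<v(x-y).
\]
Therefore
\begin{equation}\label{eq:config}
\rv(y(s)-\gamma(s))=\rv(y-x)\quad\text{for all }y\in Z_0\text{ and all }s.
\end{equation}

Call $\mu$ with $0<\mu\le r$ \emph{good} if there is a Nash map $g$ with $\pi_xg=\pi_x\gamma$ and $v(g(s)-\gamma(s))<\mu$ for all $s$. The map $h(\cdot,x)$ shows that $r$ is good. Choose a good $\mu$ for which $Z\coloneqq Z_0\cap B(x,<\mu)$ is as small as possible. By \eqref{eq:config}, we have $Z_s\cap B(g(s),<\mu)=\{y(s):y\in Z\}$. So Lemma~\ref{lem:zmt}, applied to $Y=S_k$, $V=\ker\pi_x$ and the map $g$, shows that the average $b(s)$ of this set is Nash.

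If $Z=\{x\}$, then $\gamma=b$ and we are done. Otherwise, let $\mu'=\max_{y\in Z}v(y-x)$. Averaging \eqref{eq:config} over $Z$ gives $v\big(b(s)-\gamma(s)-(b(0)-x)\big)<\mu'$. So the Nash map $b-b(0)+x$ shows that $\mu'$ is good. This contradicts the choice of $\mu$.
\end{proof}

\section{From Lipschitz stratifications to \texorpdfstring{\lt}{t2}-stratifications}\label{sec:lip}

\subsection{Statement of the result}

We consider the two settings of \cite[Convention~4.2.1]{CH}. In (ACF), $K$ is algebraically closed in the language $\Lval$, and we call the constructible sets \emph{tame}. In (OMIN), $K$ is a power-bounded o-minimal field, expanded by the convex hull $\cO$ of a proper elementary substructure. There, \emph{tame} means definable with parameters in the o-minimal language. Both settings are $1$-h-minimal.

Let $\cS$ be a partition of $K^n$ into tame $C^1$-manifolds $S_i$, each empty or of dimension $i$. As in \cite{HY}, we assume that the skeleta are closed, so that distances to them are attained. We write $T_z$ for the tangent space at $z$ of the stratum containing $z$. For subspaces $V,W$ of equal dimension and $\gamma<1$, the condition $\Delta(V,W)\le\gamma$ means that each $w\in W$ is within $\gamma\, v(w)$ of $V$. It is symmetric in $V$ and $W$.

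\begin{defn}[{\cite{HY}; \cite[Definitions~4.2.4 and 4.2.5]{CH}}]
A \emph{val-chain} is a sequence of points $a_i\in S_{d_i}$, $0\le i\le m$, with $1\le m\le n$ and $d_0\ge d_1>\dots>d_m$, such that for $1\le i\le m$,
\[
\lambda_i\coloneqq v(a_0-a_i)<v(a_0-S_{<d_i}),\qquad\text{and}\qquad \lambda_i=v(a_0-S_{<d_{i-1}})\ \text{ if }d_{i-1}>d_i.
\]
Set $\lambda_{m+1}=v(a_0-S_{<d_m})$. We call $\cS$ a \emph{valuative Lipschitz stratification} if for every val-chain, there are flags $T_{a_i}=V_{i,i}\supseteq V_{i,i+1}\supseteq\dots\supseteq V_{i,m}$ with $\dim V_{i,l}=d_l$ and $\Delta(V_{i,l},V_{i+1,l})\le\lambda_{i+1}/\lambda_{l+1}$ for $i<l$.
\end{defn}

\begin{thm}\label{thm:lip}
In both settings, every valuative Lipschitz stratification is a \lt-stratification.
\end{thm}

This is the converse of \cite[Theorem~4.2.6]{CH}. Combining the two with Theorem~\ref{thm:auto}, Lemma~\ref{lem:t2} and \cite[Proposition~4.2.8]{CH}, we obtain:

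\begin{cor}\label{cor:all}
In setting \textup{(ACF)}, the following are equivalent for a partition $\cS$ of $K^n$ into constructible sets with $\dim S_i\le i$:
\begin{enumerate}
\item $\cS$ is a t-stratification;
\item $\cS$ is a \lt-stratification;
\item $\cS$ is an arc-wise analytic t-stratification;
\item $\cS$ is a valuative Lipschitz stratification.
\end{enumerate}
If $\mathbb C\subseteq\cO$ and $\cS$ is defined over $\mathbb C$, these conditions hold if and only if $\cS$ induces a Lipschitz stratification of $\mathbb C^n$, in the sense of \cite[Definition~1.2.4]{HY}.
\end{cor}

Until Section~\ref{sec:concl}, we work in setting (OMIN) with a valuative Lipschitz stratification $\cS$. We fix an open ball $B$ of finite radius $\lambda$, set $d=d(B)$, and define $r(z)$ and $B_z$ as in Notation~\ref{nota}. Our plan is to carry out the construction of Section~\ref{sec:explicit} without Fact~\ref{fact:t}.

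\subsection{Lipschitz vector fields}

A \emph{Lipschitz field} on a subset of $B$ is a map $\xi$, not necessarily definable, with $\xi(z)\in T_z\cap\cO^n$ and $v(\xi(z)-\xi(z'))\le v(z-z')/\lambda$. Let $\Lambda(z)\subseteq T_z$ be the $\cO$-module of all values at $z$ of Lipschitz fields on $B$. By definition,
\begin{equation}\label{eq:Lambda}
\text{each }\eta\in\Lambda(z)\text{ is within }v(z-z')/\lambda\text{ of an element of }\Lambda(z').
\end{equation}
We will also use that if $\pi'$ is an exhibition of $\res(T)$ for a subspace $T$, then
\begin{equation}\label{eq:proj}
v(\eta-\eta')\le\max\{v(\eta-T),\,v(\pi'(\eta-\eta'))\}\quad\text{for }\eta\in K^n,\ \eta'\in T.
\end{equation}
The following is a valuative form of the extension property for Lipschitz vector fields from \cite{M} and \cite{P}.

\begin{lem}\label{lem:field}
Let $z\in B\cap S_k$.
\begin{enumerate}
\item We have $\res(T_y)=\res(T_z)$ for all $y\in S_k\cap B_z$.
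\item Every $\eta\in T_z$ with $v(\eta)\le r(z)/\lambda$ lies in $\Lambda(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $y\in B\cap S_j$, form a sequence in $B$ which starts with $y$ and ends in $S_d$, as follows. After a point of $S_i$ with $i>d$, take a point of the lowest stratum meeting $B(y,\le v(y-S_{<i}))$. If $j>d$, this is a val-chain. If $j<n$, we get another val-chain by putting any $y'\in S_j\cap B_y$ in front. For the latter chain, $\Delta(T_{y'},T_y)=\Delta(V_{0,1},V_{1,1})<1$. This proves (1), the case $k=n$ being trivial.

Let $a_0,\dots,a_m$ be a chain of either kind, and let $\eta_i\in T_{a_i}\cap\cO^n$, for $1\le i\le m$, satisfy $v(\eta_i-\eta_{i+1})\le\lambda_{i+1}/\lambda$ for $i<m$. We claim that
\begin{equation}\label{eq:chain}
v(\eta_1-T_{a_0})\le\lambda_1/\lambda .
\end{equation}
Set $E_i=\sum_{l\ge i}\{w\in V_{i,l}:v(w)\le\lambda_{l+1}/\lambda\}\subseteq T_{a_i}$. By the condition on the flags, each element of $E_{i+1}$ is within $\lambda_{i+1}/\lambda$ of an element of $E_i$. Moreover, $E_i$ contains all vectors of $T_{a_i}$ of valuation at most $\lambda_{i+1}/\lambda$. We have $\eta_m\in E_m$, since $\lambda_{m+1}\ge\lambda$. Descending induction gives $\eta_i\in E_i$ for all $i\ge1$, and \eqref{eq:chain} follows.

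We now extend a Lipschitz field $\xi$ from $B\cap S_{<j}$ to $B\cap S_{\le j}$. For $y\in B\cap S_j$, call a vector in $T_y\cap\cO^n$ \emph{compatible} if $j=d$, or if it is within $r(y)/\lambda$ of $\xi(a)$ for one, and hence every, $a\in S_{<j}$ with $v(y-a)=r(y)$. By \eqref{eq:chain} for chains of the first kind, compatible vectors exist. By \eqref{eq:chain} for chains of the second kind (or trivially, if $j=n$), a compatible vector at $y$ is within $v(y-y')/\lambda$ of $T_{y'}$ for all $y'\in S_j\cap B_y$.

Any two of the balls $B_y$, for $y\in B\cap S_j$, are equal or disjoint. In each of them, choose a point $y_0\in S_j$, a compatible vector $\eta_0$ at $y_0$ and an exhibition $\pi'$ of $\res(T_{y_0})$. For $y\in S_j\cap B_{y_0}$, let $\xi(y)$ be the vector of $T_y$ with $\pi'\xi(y)=\pi'\eta_0$. By (1) and \eqref{eq:proj}, we have $v(\xi(y)-\eta_0)\le v(y-y_0)/\lambda$, so $\xi(y)$ is compatible. Repeating this argument with $y$ in place of $y_0$ gives the Lipschitz condition within $B_{y_0}$. For $y\in S_j$ and $y'\in S_{\le j}$ with $v(y-y')\ge r(y)$, the condition follows by replacing $y$, and $y'$ if it lies in $S_j$, by nearest points of $S_{<j}$.

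To prove (2), start with $\xi=0$ on $B\cap S_{<k}$, and choose $y_0=z$ and $\eta_0=\eta$ in the ball $B_z$.
\end{proof}

Every ball $B'$ of finite radius lies in an open ball of finite radius which misses $S_{<d(B')}$. By (1), the space $\bar U_{B'}\coloneqq\res(T_z)$ therefore does not depend on $z\in B'\cap S_{d(B')}$. By (2) and \eqref{eq:Lambda}, $B'\subseteq B$ implies $\bar U_B\subseteq\bar U_{B'}$.

\subsection{Integral paths}

We write $|\cdot|$ for the Euclidean norm, which takes values in $K$. Let $f\colon[0,1]\to K^m$ be tame and continuous. By the o-minimal mean value theorem, $v(f(t)-f(0))\le v(f'(t'))$ for some $t'$, which can be chosen outside of any given finite set. Consequently, if $\kappa<1$, then
\begin{equation}\label{eq:gronwall}
v(f')\le\kappa\max\{v(f),\gamma\}\text{ outside a finite set}\quad\Longrightarrow\quad v(f(t)-f(0))\le\kappa\max\{v(f(0)),\gamma\}.
\end{equation}
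Indeed, let $c$ be the maximum of $|f|$. Then $v(f(t)-f(0))\le\kappa\max\{v(c),\gamma\}$ for all $t$, and this forces $v(c)\le\max\{v(f(0)),\gamma\}$.

Write $x\approx y$ if $\rv(x-S_{\le j})=\rv(y-S_{\le j})$ for all $j$. Such points lie in the same stratum $S_k$. They also satisfy $\res(T_x)=\res(T_y)$, since $\res(T_x)$ is the union of the directions $\dir(x-x')$ for $x'\in S_{\le k}$ close enough to $x$.

\begin{lem}\label{lem:integral}
Let $\eps\in K$ with $v(\eps)<\lambda$, and let $z\colon[0,1]\to B\cap S_k$ be a tame $C^1$ path with $z'(t)\in\eps\Lambda(z(t))$ for all $t$. Then $z(0)\approx z(1)$.
\end{lem}

\begin{proof}
By symmetry, it suffices to show that $\rv(z(0)-y)\in\rv(z(1)-S_{\le j})$ for $y\in S_{\le j}$. This is clear if $y\notin B$ or $y=z(0)$. Otherwise set $w=y-z(0)$, and let $f(t)$ be the Euclidean distance from $z(t)+w$ to $S_{\le j}$. Let $t\in(0,1)$ be a point where $f$ is differentiable, and let $a\in S_{\le j}$ realize the distance. Then $a\in B$, and $v(a-z(t))\le\max\{v(f(t)),v(w)\}$. By \eqref{eq:Lambda}, there is $\eta\in T_a$ with $v(z'(t)-\eta)\le v(\eps)v(a-z(t))/\lambda$. Moving $a$ inside its stratum with velocity $\eta$ shows that
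\[
f(t+\tau)\le f(t)+|\tau|\,|z'(t)-\eta|+o(\tau)
\]
for both signs of $\tau$. So $|f'(t)|\le|z'(t)-\eta|$. Since $f(0)=0$, \eqref{eq:gronwall} with $\kappa=v(\eps)/\lambda$ gives $v(f(1))<v(w)$, as required.
\end{proof}

\begin{lem}\label{lem:lift}
Let $z_0\in B\cap S_k$, let $\pi'$ be an exhibition of $\res(T_{z_0})$, and let $0<r\le\lambda$ and $v(\eps)<\lambda$. Let $g\colon[0,1]\to B$ be a tame $C^1$ path with $\pi'g(0)=\pi'z_0$ and $v(g(0)-z_0)<r$. Suppose that for each $t$, the ball $B(g(t),<r)$ misses $S_{<k}$, and that for each $y\in S_k$ in this ball, $g'(t)$ is within $v(\eps)r/\lambda$ of an element of $\eps\Lambda(y)$. Then there is a tame $C^1$ path $z\colon[0,1]\to S_k$ starting at $z_0$ with
\[
\pi'z=\pi'g,\qquad v(z-g)<r,\qquad z'\in\eps\Lambda(z),\qquad v(z'-g')\le v(\eps)r/\lambda .
\]
\end{lem}

\begin{proof}
Choose $c>0$ with $\max\{v(g(0)-z_0),v(\eps)r/\lambda\}<v(c)<r$. If $T_y$ is the graph of a linear map with respect to $\pi'$, call the Euclidean norm of that map the slope at $y$. Choose $M\in\mathbb N$ which exceeds the slope at $z_0$ by more than $1$. Consider the tame set
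\[
\{(t,y)\in[0,1]\times S_k:\ \pi'y=\pi'g(t),\ |y-g(t)|<c,\ \text{the slope at $y$ is}<M\}.
\]
Its projection to $[0,1]$ is a local homeomorphism. So the definably connected component of $(0,z_0)$ is the graph of a tame $C^1$ map $z$ on an interval $I\ni0$ which is open in $[0,1]$.

For $t\in I$, pick $\eta\in\eps\Lambda(z(t))$ within $v(\eps)r/\lambda$ of $g'(t)$. The bound on the slope shows that $\pi'$ exhibits $\res(T_{z(t)})$, so $v(z'(t)-\eta)=v(\pi'(g'(t)-\eta))\le v(\eps)r/\lambda$. This gives the bound on $z'-g'$. Since $r(z(t))\ge r$, Lemma~\ref{lem:field}~(2) also gives $z'(t)\in\eps\Lambda(z(t))$.

By the mean value theorem, $v(z-g)<v(c)$ on $I$, so $|z-g|\le c/2$. By Lemma~\ref{lem:integral}, $\res(T_{z(t)})$ is constant, so the slope stays below $M-1/2$. At the right end $t^*$ of $I$, the bounded path $z$ has a limit in $S_{\le k}\cap B(g(t^*),<r)\subseteq S_k$. By continuity, this limit satisfies the same two bounds. Hence $t^*\in I$, and so $I=[0,1]$.
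\end{proof}

We can now recover the sheets of a ball.

\begin{lem}\label{lem:sheets}
Let $B'$ be a ball of finite radius, $j=d(B')$, and $\pi'$ an exhibition of $\bar U_{B'}$. Then $\approx$ has finitely many classes on $S_j\cap B'$. Each of them is the graph of a $C^1$ function on $\pi'(B')$, and $\pi'$ is isometric on it.
\end{lem}

\begin{proof}
Since $B$ was arbitrary, we may assume that $B'\subseteq B$ and $j=d$. Let $y\in S_d\cap B'$ and $u\in\pi'(B')$. Apply Lemma~\ref{lem:lift}, with $r=\lambda$ and $v(\eps)=v(u-\pi'y)$, to the affine path which moves the $\pi'$-coordinates of $y$ to $u$ and fixes the others. Using Lemma~\ref{lem:integral}, we obtain a point $y_u\approx y$ with $\pi'y_u=u$ and $v(y_u-y)=v(u-\pi'y)$. In particular, $y_u\in B'$.

The set $Z=S_d\cap B'\cap\pi'^{-1}(u)$ is discrete, and hence finite. For $z\in Z$, the non-zero elements of $\rv(z-Z)$ are exactly the classes $\rv(z-y)$ with $y\in S_{\le d}\cap B'$ and $v(\pi'(z-y))<v(z-y)$, because such a $y$ can be replaced by $y_u$. So if $z,z'\in Z$ satisfy $z\approx z'$, then $\rv(z-Z)=\rv(z'-Z)$. If $z\ne z'$, choose $c$ with $v(c)=v(z-z')$. The non-empty finite set $\res(c^{-1}(z-Z)\cap\cO^n)$ is then invariant under translation by $\res((z'-z)/c)\neq0$. This is impossible in characteristic $0$.

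Hence each class meets $Z$ exactly once, and $\pi'$ is isometric on it. Near each of its points, the class coincides with the manifold $S_d$, so it is a $C^1$ graph.
\end{proof}

\subsection{The trivialization}

By Lemma~\ref{lem:sheets}, all of Notation~\ref{nota} makes sense for $\cS$, and \eqref{eq:N} holds. We define $h$ and $\Phi$ as in Section~\ref{sec:explicit}, with $\approx$ in place of $\sim$ in \eqref{eq:Phi}.

\begin{prop}\label{prop:lip}
The point $\Phi(u,x)$ exists and is unique. Each map $\Phi(\cdot,x)$ is $C^1$, and it is tame on every segment in $\pi(B)$. Its derivative $D(u,x)$ maps $\cO^d$ into $\Lambda(\Phi(u,x))$, and
\begin{equation}\label{eq:DLip}
v\big(D(u,x)-D(u',y)\big)\le\max\{v(x-y),v(u-u')\}/\lambda .
\end{equation}
\end{prop}

\begin{proof}
Assume that this holds on $F\cap S_{<k}$. By the mean value theorem on the segment from $u_0$ to $u$, \eqref{eq:i} then also holds there. Let $x\in F\cap S_k$ and $r=r(x)$. The map $h(\cdot,x)$ is $C^1$ and tame on segments. Its derivative $D_h(u,x)$ is $\sigma$ if $k=d$, and otherwise it is the average of the $D(u,a)$ for $a\in N(x)$.

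\medskip
\emph{Step 1: Lifting.} Let $u(t)$ be a segment in $\pi(B)$, let $v(\eps)=v(u(1)-u(0))$, and set $g(t)=h(u(t),x)$. We check the hypotheses of Lemma~\ref{lem:lift} concerning the balls $B(g(t),<r)$. They are trivial if $k=d$, since then $r=\lambda$. If $k>d$, pick $a\in N(x)$ and set $a(t)=\Phi(u(t),a)$. By \eqref{eq:i}, we have $\rv(g(t)-a(t))=\rv(x-a)$. Since $a(t)\approx a$ and $B_x$ misses $S_{<k}$, so does $B(g(t),<r)$. By \eqref{eq:DLip} for $N(x)$, the vector $g'(t)$ is within $v(\eps)r/\lambda$ of $a'(t)\in\eps\Lambda(a(t))$. Now \eqref{eq:Lambda} gives the remaining hypothesis.

Lifting along the segment from $u_0$ to $u$, with $z_0=x$ and $\pi'=\pi_x$, yields a point $\Phi(u,x)$ as required, by Lemma~\ref{lem:integral}. It is unique by Lemma~\ref{lem:sheets}, applied to $B(h(u,x),<r)$. For $u'$ near $u$, the point $\Phi(u',x)$ lies on the same sheet of this ball, so $\Phi(\cdot,x)$ is $C^1$. Along an arbitrary segment, we can lift with $z_0=\Phi(u(0),x)$, and by uniqueness the lift is $\Phi(u(t),x)$. So this path is tame, $D(u,x)$ maps $\cO^d$ into $\Lambda(\Phi(u,x))$, and $v(D(u,x)-D_h(u,x))\le r/\lambda$.

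\medskip
\emph{Step 2: The estimate.} It suffices to prove \eqref{eq:DLip} when $u=u'$ and when $x=y$. Suppose first that $u=u'$, $y\in F\cap S_{\le k}$ and $v(x-y)\ge r$. Then $v(D(u,x)-D(u,a))\le r/\lambda$ for $a\in N(x)$, and similarly for $y$ if $y\in S_k$. So we conclude by induction.

In the remaining cases, $y\in S_k\cap B_x$. By \eqref{eq:N} and induction, \eqref{eq:DLip} holds for $D_h$, and hence for $\pi_xD=\pi_xD_h$. Moreover, $\pi_x$ exhibits the residue of the tangent space at $\Phi(u',y)\approx y$. So \eqref{eq:Lambda} and \eqref{eq:proj} give
\begin{equation}\label{eq:pre}
v\big(D(u,x)-D(u',y)\big)\le\max\big\{v(\Phi(u,x)-\Phi(u',y)),\,v(x-y),\,v(u-u')\big\}/\lambda .
\end{equation}
If $x=y$, the first term of the maximum is at most $v(u-u')$, because $v(D)\le1$. If $u=u'$, consider $f(t)=\Phi(u(t),x)-\Phi(u(t),y)$ on the segment from $u_0$ to $u$. By \eqref{eq:pre}, we can apply \eqref{eq:gronwall} with $\kappa=v(u-u_0)/\lambda$ and $\gamma=v(x-y)$. This shows that the first term is at most $v(x-y)$.
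\end{proof}

\subsection{Proof of Theorem~\ref{thm:lip}}\label{sec:concl}

We start with setting (OMIN), and define $\varphi$ from $\Phi$ as in Proposition~\ref{prop:explicit}. It is definable, and each of its arcs lies in one stratum. For $a\in F\cap S_d$, the map $D(u,a)$ is a section of $\pi$ whose image has residue $\bar U_B$, so $v(D(u,a)-\sigma)<1$. By \eqref{eq:DLip}, the same holds for every $D(u,x)$. Together with \eqref{eq:DLip}, the mean value theorem now gives \eqref{eq:i}, \eqref{eq:ii} and \eqref{eq:D}. By Fact~\ref{fact:onto}, $\varphi$ is a risometry of $B$, and it fixes $F$ pointwise.

For $B=K^n$, the maps $\Phi$ constructed on large balls agree, by uniqueness. Their union is defined by the same conditions with $\lambda=\infty$, and it satisfies \eqref{eq:D} for all large $\lambda$, hence for $\lambda=\infty$. By Remark~\ref{rem:open} and Lemma~\ref{lem:t2}, $\cS$ is a \lt-stratification.

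In setting (ACF), it suffices to show that $\cS$ is a t-stratification, by Theorem~\ref{thm:auto} and Lemma~\ref{lem:t2}. The above definition of $\varphi$, using $\approx$ and $\bar U_{B'}=\res(T_z)$, makes sense as an $\Lval$-formula in $B$, $u_0$, $U$ and the parameters of $\cS$. Consider the statement that whenever these parameters give a valuative Lipschitz stratification, this formula defines a risometry of $B$ which fixes $F$ and trivializes $\cS$ along $U$. This is a first order sentence. The theory of algebraically closed valued fields of equi-characteristic $0$ is complete, so we may assume that $K=K_0[\sqrt{-1}]$, where $K_0$ is as in (OMIN) for the ring language.

Identify $K^n$ with $K_0^{2n}$. This changes neither $v$, $\rv$ and $\Delta$, nor balls and tangent spaces. So $\cS$ becomes a partition with only even-dimensional strata, and the val-chains used in Lemma~\ref{lem:field} have the required flags. The spaces $\bar U_{B'}$ are $\bar K$-linear, so all the exhibitions $\pi$ and $\pi_{B'}$ can be taken to be coordinate projections of $K^n$. With these choices and a $K$-linear $U$, the map constructed over $K_0$ is the one defined by our formula. By the first part of the proof, it has the required properties.\qed

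\section{Limitations and an open question}\label{sec:final}

Neither hypothesis of Theorem~\ref{thm:auto} can be dropped. The two examples in \cite[Section~7.1]{CH} include t-stratifications which are not \lt-stratifications, one with non-constructible strata over an algebraically closed field and one with algebraic strata over a real closed field. So outside of the algebraic case, some refinement as in Theorem~\ref{thm:exist} is necessary. Theorem~\ref{thm:exist} also answers \cite[Question~7.3.1]{CH}, on the existence of \lt-stratifications, for fields with analytic structure. It says nothing about other $1$-h-minimal fields.

Constructibility enters the proof of Theorem~\ref{thm:auto} only through Lemma~\ref{lem:zmt}, where we vary the valuation on a function field. This suggests the following.

\begin{ques}
Let $K$ be algebraically closed with analytic structure. Is every t-stratification of $\cM^n$ whose skeleta are zero sets of analytic functions arc-wise analytic?
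\end{ques}

\end{document}
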